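# Quasi-Monte Carlo Without Decay Assumptions for an Optimal Control Problem Under Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the optimal control of an elliptic partial differential equation whose coefficient depends affinely on infinitely many random parameters. The known dimension-independent quasi-Monte Carlo rates for this problem improve on Monte Carlo only if the fluctuations of the coefficient decay. We prove that uniform ellipticity alone is enough. An equal-weight rule with a random generating vector, which keeps the discrete problem convex and uses no information about the coefficient, approximates the optimal control with mean error $O(n^{-1/2-\delta})$. Both $\delta>0$ and the constant are independent of the number, size, supports and regularity of the fluctuations. Now suppose that the domain is convex or $C^1$ and has dimension at most two. If the fluctuations are continuous and their absolute series converges uniformly, however slowly, the rate is arbitrarily close to $n^{-1}$ for every contrast. For localized expansions with slow algebraic decay we gain half an order over the known rates. Lower bounds show that, without decay, positive rules cannot in general exceed order one, and cannot exceed order one half if they are deterministic or if the error is measured in the energy norm. The proofs rest on a Meyers-type estimate for the parametric Fourier coefficients of the solution.

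## 1. Introduction

The subject of this paper is the control of a diffusion equation with a random coefficient. We ask how much must be assumed about that coefficient for quasi-Monte Carlo (QMC) sampling to converge faster than Monte Carlo sampling, uniformly in the number of random variables. For affine coefficients, an upper and a lower bound turn out to be all that is needed.

The problem is the one studied by Guth, Kaarnioja, Kuo, Schillings and Sloan [13]:

$$
\min_{z\in\mathcal Z}J(z),\qquad J(z):=\frac12\int_\Xi\|u(\cdot,y,z)-u_0\|_{L^2(\Omega)}^2\,dy+\frac\alpha2\|z\|_{L^2(\Omega)}^2, \tag{1.1}
$$

where the state $u$ solves

$$
-\nabla\cdot(a(x,y)\nabla u)=z\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.2}
$$

Here $\Omega\subset\mathbb R^d$, $d\in\{1,2,3\}$, is a bounded Lipschitz domain, $\alpha>0$ and $u_0\in L^2(\Omega)$. The set $\mathcal Z\subset L^2(\Omega)$ is nonempty, closed and convex, for instance a box. The parameter $y$ is uniformly distributed on $\Xi=[-\frac12,\frac12]^{\mathbb N}$, and

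$$
a(x,y)=\bar a(x)+\sum_{j\ge1}y_j\psi_j(x),\qquad \bar a,\psi_j\in L^\infty(\Omega). \tag{1.3}
$$

Our only standing assumption is uniform ellipticity, $0<a_{\min}\le a\le a_{\max}$. In other words,

$$
a_{\min}\le\bar a-\tfrac12\sum_j|\psi_j|,\qquad \bar a+\tfrac12\sum_j|\psi_j|\le a_{\max}\qquad\text{a.e. in }\Omega. \tag{1.4}
$$

This allows, for example, any number of independent cells with fluctuations of equal size.

The existing theory requires considerably more. If $(\|\psi_j\|_{L^\infty})_j\in\ell^p$ with $p<1$, suitably constructed lattice rules converge with order $\min(1-\delta,1/p-1/2)$, both for the forward problem [19] and for the control [13, 14]. Higher order QMC rules reach $1/p$ [6], and sparse grids, which have negative weights, reach $2/p-1$ [25].

For localized $\psi_j$ one assumes instead a bound on $\sum_j\rho_j|\psi_j|$ with $(1/\rho_j)_j\in\ell^\sigma$. Polynomial approximation then has order $1/\sigma$ [3], and QMC has order $1/\sigma$ for $\sigma\le2$ [9]. See [5, 7] for sampling recovery and sparse grids in this setting. Using the polynomial approximation as a control variate gives order $1/2+1/\sigma$, which is the best order we know of for $\sigma>1$. The advantage over Monte Carlo disappears as the decay weakens. This agrees with the theory of weighted spaces [24], where dimension-independent QMC bounds require summable weights.

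We show that solutions of (1.2) behave better than this theory suggests. The table gives the convergence orders for the control in $L^2(\Omega)$. Here $\delta>0$ is arbitrary. In the last three rows $\Omega$ is convex or $C^1$ and $d\le2$. For $d=3$ the number $1$ in the last column becomes $5/6$.

| Assumption in addition to (1.4) | Known order | This paper |
|---|---|---|
| none | $1/2$ | $1/2+c_\Omega\,a_{\min}/a_{\max}$ |
| $a_{\max}/a_{\min}$ close to $1$, depending on $\Omega,\delta$ | $1/2$ | $1-\delta$ |
| $\bar a,\psi_j$ continuous, $\sum_j\lvert\psi_j\rvert$ uniformly convergent | $1/2$ | $1-\delta$ |
| the same for $\sum_j\rho_j\lvert\psi_j\rvert$, with $(1/\rho_j)\in\ell^\sigma$, $\sigma>1$ | $1/2+1/\sigma$ | $1+1/\sigma-\delta$ |

The nodes are the same in all four cases, and they need no component-by-component search. The quadrature weights are positive, so the discrete problem is convex. An order above $1/2$ also holds for independent cells with arbitrary laws, including two-phase media. We do not improve the sparse grid order $2/p-1$ under the global summability assumption.

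The main new ingredient is a regularity estimate. Under (1.4), the parametric Fourier coefficients of the solution are $\ell^r$-summable for some $r<2$, provided they are measured in $W_0^{1,r}(\Omega)$ with the same $r$. The exponents must match so that the sum over frequencies and the integral over $\Omega$ can be exchanged. A random generating vector then exploits this sparsity without knowing where the large coefficients are.

The closest earlier results are those of Bachmayr, Cohen and Migliorati [3], who obtain square summability in $H_0^1(\Omega)$ from ellipticity, and of Bachmayr, Cohen, Dũng and Schwab [2], who use non-Hilbertian spatial norms under decay and smoothness assumptions. The perturbation argument in $L^r$ is due to Meyers [21]; see also [12]. Random generating vectors and medians have been used in [4, 11, 18, 23], weighted Kronecker rules in [15], and the tent map in [16]. Summability of Fourier coefficients as a substitute for coordinate weights appears in [10]. We use all of these ideas.

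Section 2 gives the weak formulation and the facts we need about $W^{1,r}$ estimates. Section 3 reduces the error in the control to a quadrature error. Section 4 proves the regularity estimates. In Section 5 we analyze the quadrature (Subsection 5.1), derive the rates for the control (Subsection 5.2) and prove the lower bounds (Subsection 5.3).

## 2. Parametric weak formulation

We first move the parameters to the torus $\mathbb T:=(\mathbb R/\mathbb Z)^{\mathbb N}$. The tent map $\varphi(t):=\frac12-2\operatorname{dist}(t,\mathbb Z)$ sends the uniform measure on $\mathbb R/\mathbb Z$ to the uniform measure on $[-\frac12,\frac12]$. Its Fourier coefficients are $2/(\pi l)^2$ for odd $l$ and zero for even $l$, so

$$
\sum_{l\in\mathbb Z}|\hat\varphi(l)|=\tfrac12 . \tag{2.1}
$$

Substituting $y_j=\varphi(t_j)$ in (1.3) does not change $J$. We denote the resulting coefficient by $a(x,t)$ and call it *affine*. More generally, $a$ may be any measurable function on $\Omega\times\mathbb T$ with values in $[a_{\min},a_{\max}]$. Put

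$$
a_c:=\frac{a_{\max}+a_{\min}}2,\qquad \kappa:=\frac{a_{\max}-a_{\min}}{a_{\max}+a_{\min}}<1,\qquad L:=\operatorname{diam}\Omega .
$$

For $f\in L^2(\Omega)$, let $S_tf\in H_0^1(\Omega)$ be the solution of

$$
\int_\Omega a(x,t)\nabla (S_tf)\cdot\nabla v\,dx=\int_\Omega fv\,dx\qquad\forall v\in H_0^1(\Omega).
$$

The operator $S_t$ is self-adjoint on $L^2(\Omega)$ with norm at most $L^2/a_{\min}$. All operators are extended linearly to complex-valued functions, and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, taken with the Euclidean norm for vector fields.

Extend $f$ by zero and set $Rf(x):=-e_1\int_{-\infty}^{x_1}f(\xi,x_2,\dots,x_d)\,d\xi$. Then

$$
\int_\Omega fv=\int_\Omega Rf\cdot\nabla v,\qquad \|Rf\|_r\le L\|f\|_r,\qquad \|v\|_r\le L\|\nabla v\|_r \tag{2.2}
$$

for $v\in H_0^1(\Omega)$ and $1\le r\le2$. We also use the Sobolev inequality

$$
\|v\|_2\le C\|\nabla v\|_r\qquad\text{for } r_d\le r\le 2,\qquad r_1=r_2:=1,\quad r_3:=\tfrac65 . \tag{2.3}
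$$

Let $b\in L^\infty(\Omega)$ be bounded below by a positive constant. For a vector field $\phi\in L^2(\Omega)^d$, define $P_b\phi:=\nabla w$, where $w\in H_0^1(\Omega)$ solves

$$
\int_\Omega b\nabla w\cdot\nabla v=\int_\Omega\phi\cdot\nabla v\qquad\forall v\in H^1_0(\Omega).
$$

For $1<r\le2$, let $\Lambda_r(b)\in(0,\infty]$ be the smallest constant with $\|P_b\phi\|_r\le\Lambda_r(b)\|\phi\|_r$ for all such $\phi$. It is finite whenever $A_b:=-\nabla\cdot b\nabla$ is an isomorphism $W_0^{1,r}(\Omega)\to W^{-1,r}(\Omega)$. We write $m_r:=\Lambda_r(1)$. Since $P_1$ is an orthogonal projection, $m_2=1$ and $m_r\ge1$.

**Theorem 2.1** ([17, Theorem 0.5], [8]). *The operator $-\Delta:W_0^{1,r}(\Omega)\to W^{-1,r}(\Omega)$ is an isomorphism for $3/2\le r\le3$. If $\Omega$ is $C^1$ or convex, it is an isomorphism for all $1<r<\infty$.*

For $d=1$ this is elementary: $P_1$ subtracts the mean, so $m_r\le2$. In every dimension the Riesz–Thorin theorem gives

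$$
m_r\le m_{3/2}^{\,6\delta}\qquad\text{for }\ \frac1r=\frac12+\delta,\quad 0\le\delta\le\frac16 . \tag{2.4}
$$

The following extension to continuous coefficients is standard.

**Lemma 2.2.** *Let $\Omega$ be $C^1$ or convex and $1<r\le2$. Then $\Lambda_r$ is bounded on every compact set of strictly positive functions in $C(\overline\Omega)$.*

*Proof.* Let $b$ be such a function and let $r'$ be the conjugate exponent. For smooth positive $\beta$,

$$
A_b(v/\beta)=-\nabla\cdot\big((b/\beta)\nabla v\big)+\nabla\cdot\big(bv\beta^{-2}\nabla\beta\big).
$$

Choose $\beta$ uniformly close to $b$. The first term is then an isomorphism $W_0^{1,r'}\to W^{-1,r'}$, being a small perturbation of $-\Delta$. The second is compact by Rellich's theorem. So $A_b$ is Fredholm of index zero on $W_0^{1,r'}$. It is injective because $W_0^{1,r'}\subset H_0^1$, and hence it is an isomorphism. By duality it is also an isomorphism on $W_0^{1,r}$. Finally, its inverse depends continuously on $b$. ∎

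## 3. The optimization problem

The state and the adjoint state belonging to a control $z$ are

$$
u(t,z):=S_tz,\qquad q(t,z):=S_t(S_tz-u_0).
$$

With $IF:=\int_{\mathbb T}F(t)\,dt$, the gradient of $J$ is $J'(z)=I\,q(\cdot,z)+\alpha z$. Given a rule $Q_nF=\sum_{i=1}^nw_iF(t^{(i)})$ with $w_i\ge0$ and $\sum_iw_i=1$, define

$$
J_n(z):=\tfrac12Q_n\big(\|u(\cdot,z)-u_0\|_2^2\big)+\tfrac\alpha2\|z\|_2^2 .
$$

Both $J$ and $J_n$ are continuous and $\alpha$-strongly convex. They therefore have unique minimizers $z^*$ and $z_n^*$ in $\mathcal Z$. The next estimate is from [13].

**Theorem 3.1.** $\ \|z^*-z_n^*\|_2\le\alpha^{-1}\|(I-Q_n)\,q(\cdot,z^*)\|_2$.

*Proof.* Optimality gives $\langle J_n'(z_n^*),z^*-z_n^*\rangle\ge0$ and $\langle J'(z^*),z^*-z_n^*\rangle\le0$. By strong convexity,

$$
\alpha\|z^*-z_n^*\|_2^2\le\langle J_n'(z^*)-J_n'(z_n^*),z^*-z_n^*\rangle\le\langle J_n'(z^*)-J'(z^*),z^*-z_n^*\rangle .
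$$

The Cauchy–Schwarz inequality completes the proof. ∎

## 4. Regularity of the state and the adjoint state

### 4.1. A perturbation estimate for Fourier coefficients

Let $\mathcal K$ be the set of finitely supported integer sequences. For $k\in\mathcal K$ put $\hat V(k):=\int_{\mathbb T}V(t)e^{-2\pi\mathrm i k\cdot t}\,dt$. A *weight* is a function $\omega:\mathcal K\to[1,\infty)$ with $\omega(0)=1$ and $\omega(k+l)\le\omega(k)\omega(l)$. Only $\omega\equiv1$ is needed for the results without decay.

For scalar or vector-valued $V\in L^2(\mathbb T\times\Omega)$ and $1<r\le2$, set

$$
\|V\|_{r,\omega}^r:=\sum_{k\in\mathcal K}\omega(k)^r\|\hat V(k)\|_r^r=\int_\Omega\sum_{k\in\mathcal K}\omega(k)^r|\hat V(k)(x)|^r\,dx. \tag{4.1}
$$

We will use both expressions.

For $w\in L^\infty(\mathbb T)$, let $\|w\|_{M(r,\omega)}$ be the smallest constant $B$ such that

$$
\|\omega\,\widehat{wv}\|_{\ell^r}\le B\,\|\omega\,\hat v\|_{\ell^r}\qquad\forall v\in L^2(\mathbb T;\mathbb C^d).
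$$

By Parseval's identity and Young's inequality,

$$
\|w\|_{M(2,1)}=\|w\|_{L^\infty},\qquad \|w\|_{M(r,\omega)}\le\|w\|_{A(\omega)}:=\sum_k\omega(k)|\hat w(k)| . \tag{4.2}
$$

For $f\in L^2(\mathbb T\times\Omega)$ we write $Sf$ for the function $t\mapsto S_t(f(t))$. We say that $a$ has *property $\mathrm P(r,\omega)$ with constant $\Theta$* if

$$
\|\nabla Sf\|_{r,\omega}\le\Theta\,\|f\|_{r,\omega}\qquad\forall f\in L^2(\mathbb T\times\Omega).
$$

**Lemma 4.1.** *Let $b=b(x)$ be a reference coefficient with $\|b(x)-a(x,\cdot)\|_{M(r,\omega)}\le B$ for a.e. $x$. If*

$$
\Lambda_r(b)B<1\qquad\text{and}\qquad\Lambda_2(b)\|b-a\|_{L^\infty}<1,
$$

*then $a$ has property $\mathrm P(r,\omega)$ with $\Theta=L\Lambda_r(b)/(1-\Lambda_r(b)B)$.*

*Proof.* By (2.2), the field $V=\nabla Sf$ satisfies $V=P_b(Rf+(b-a)V)$. Let $TV:=P_b((b-a)V)$. The second hypothesis makes $T$ a strict contraction on $L^2(\mathbb T\times\Omega)^d$, so

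$$
V=\sum_{\nu\ge0}T^\nu P_bRf\qquad\text{in }L^2(\mathbb T\times\Omega)^d .
$$

The operators $R$ and $P_b$ do not depend on $t$, so they act on each Fourier coefficient separately. By the first expression in (4.1), they increase $\|\cdot\|_{r,\omega}$ by at most the factors $L$ and $\Lambda_r(b)$.

Multiplication by $b-a$ acts at each point $x$ separately. By the second expression in (4.1), it increases $\|\cdot\|_{r,\omega}$ by at most the factor $B$. Hence

$$
\|T^\nu P_bRf\|_{r,\omega}\le(\Lambda_r(b)B)^\nu\,\Lambda_r(b)L\,\|f\|_{r,\omega}.
$$

All partial sums of the series therefore have norm at most $\Theta\|f\|_{r,\omega}$. Each of their Fourier coefficients converges in $L^2(\Omega)$, and so in $L^r(\Omega)$, to the corresponding coefficient of $V$. Fatou's lemma gives the bound for $V$. ∎

### 4.2. Coefficients without decay

**Theorem 4.2 (Ellipticity alone).** *Let $a$ be affine and let $\kappa m_r<1$. Then $a$ has property $\mathrm P(r,1)$ with*

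$$
\Theta=\frac{Lm_r}{a_c(1-\kappa m_r)} .
$$

*The condition $\kappa m_r<1$ is always satisfied for*

$$
\frac1r=\frac12+c_\Omega\frac{a_{\min}}{a_{\max}},\qquad c_\Omega:=\frac1{6+12\log m_{3/2}} . \tag{4.3}
$$

*Proof.* Take $b\equiv a_c$, so that $\Lambda_r(b)=m_r/a_c$ and $\Lambda_2(b)=1/a_c$. By (2.1) and (1.4), for a.e. $x$,

$$
\|a_c-a(x,\cdot)\|_{A(1)}=|a_c-\bar a(x)|+\tfrac12\sum_j|\psi_j(x)|\le\tfrac12(a_{\max}-a_{\min})=\kappa a_c .
$$

Lemma 4.1 thus applies with $B=\kappa a_c$.

For the last claim put $\varepsilon=a_{\min}/a_{\max}$. Then $\kappa\le1-\varepsilon\le e^{-\varepsilon}$. For $r$ as in (4.3), estimate (2.4) gives $m_r\le e^{\varepsilon/2}$. ∎

The affine form is not essential for obtaining some exponent below two.

**Theorem 4.3 (Non-affine coefficients).** *Suppose that $\|a(x,\cdot)\|_{M(r_0,1)}\le B_0$ for a.e. $x$ and some $r_0\in(1,2)$. Then $a$ has property $\mathrm P(r,1)$ for some $r\in[3/2,2)$. Both $r$ and $\Theta$ depend only on $\Omega,a_{\min},a_{\max},r_0$ and $B_0$.*

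*Proof.* Write $1/r=(1-\vartheta)/2+\vartheta/r_0$. By (4.2) and the Riesz–Thorin theorem,

$$
\|a_c-a(x,\cdot)\|_{M(r,1)}\le(\kappa a_c)^{1-\vartheta}(a_c+B_0)^\vartheta=:B .
$$

As $r\uparrow2$ we have $B\to\kappa a_c$, and $m_r\to1$ by (2.4). So $m_rB/a_c<1$ for $r$ close to $2$, and Lemma 4.1 applies with $b\equiv a_c$. ∎

**Remark 4.4.** Stechkin's inequality states that for a function $w$ of a single variable $t_j$ and $1<r_0<2$,

$$
\|w\|_{M(r_0,1)}\le C_{r_0}\big(\|w\|_{L^\infty}+\operatorname{Var}w\big),
$$

where $\operatorname{Var}$ is the total variation. Partition $\Omega$ into countably many measurable cells, and let $a$ take independent values with arbitrary laws in $[a_{\min},a_{\max}]$ on them. On the $j$th cell we can write $a=w_j(t_j)$ with a monotone quantile function $w_j$. Hence Theorem 4.3 applies, uniformly over all partitions and laws. It also applies to (1.3) with $y_j=t_j-\frac12$, that is, without the tent map.

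### 4.3. Uniformly convergent expansions

If the series of fluctuations converges uniformly, the contrast no longer restricts the exponent. For $\rho_j\ge1$ and $0\le\gamma<1$, consider the weight

$$
\omega(k):=\prod_{j:\,k_j\ne0}\rho_j(1+|k_j|)^\gamma . \tag{4.4}
$$

**Theorem 4.5 (Arbitrary contrast).** *Let $\Omega$ be $C^1$ or convex. Let $a$ be affine with $\bar a,\psi_j\in C(\overline\Omega)$, and suppose that $\sum_j\rho_j|\psi_j|$ converges uniformly. Then $a$ has property $\mathrm P(r,\omega)$ for every $1<r\le2$. One constant serves for all truncations of the expansion (1.3).*

*Proof.* We localize in finitely many variables, as in the classical proof of Wiener's lemma.

The set $\{a(\cdot,y):y\in\Xi\}$ is compact in $C(\overline\Omega)$. By Lemma 2.2, $\Lambda_r$ and $\Lambda_2$ are bounded on it by some $\Lambda<\infty$. Let $c_\gamma:=\sum_l(1+|l|)^\gamma|\hat\varphi(l)|<\infty$, and choose $N$ such that

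$$
c_\gamma\sum_{j>N}\rho_j|\psi_j(x)|\le\frac1{4\Lambda}\qquad\forall x\in\Omega .
$$

For $c\in[-\frac12,\frac12]$ and $\eta>0$, define the clipped tent map

$$
\varphi_{c}:=\min(\max(\varphi,c-\eta),c+\eta).
$$

It takes values in $[-\frac12,\frac12]$. The function $\varphi_c-c$ is bounded by $\eta$ and has total variation at most $4\eta$. Its derivative has total variation at most $8$. Its $l$th Fourier coefficient is therefore bounded by $\min(\eta/|l|,1/l^2)$ for $l\ne0$. As a function of $t_j$ it satisfies

$$
\|\varphi_c-c\|_{A(\omega)}\le\rho_j\,\varepsilon(\eta),\qquad \varepsilon(\eta):=\eta+\sum_{l\ne0}(1+|l|)^\gamma\min\Big(\frac\eta{|l|},\frac1{l^2}\Big).
$$

Since $\gamma<1$, dominated convergence gives $\varepsilon(\eta)\to0$ as $\eta\to0$. Fix $\eta$ so that

$$
\varepsilon(\eta)\sum_{j\le N}\rho_j\|\psi_j\|_{L^\infty}\le\frac1{4\Lambda}.
$$

Cover $\mathbb T$ by finitely many open sets

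$$
U_\nu=\{t:\ |\varphi(t_j)-c_{\nu j}|<\eta\ \text{ for all } j\le N\},\qquad c_{\nu j}\in[-\tfrac12,\tfrac12].
$$

Let $(\chi_\nu)$ be a smooth partition of unity in the variables $t_1,\dots,t_N$ that is subordinate to this cover. Define

$$
a_\nu:=\bar a+\sum_{j\le N}\varphi_{c_{\nu j}}(t_j)\psi_j+\sum_{j>N}\varphi(t_j)\psi_j,\qquad b_\nu:=\bar a+\sum_{j\le N}c_{\nu j}\psi_j .
$$

Both take values in $[a_{\min},a_{\max}]$. Moreover $a_\nu=a$ on $U_\nu$, and $\|b_\nu(x)-a_\nu(x,\cdot)\|_{A(\omega)}\le1/(2\Lambda)$ for all $x$. This norm also dominates the supremum norm. By Lemma 4.1, the solution operator $S^{(\nu)}$ of $a_\nu$ satisfies

$$
\|\nabla S^{(\nu)}f\|_{r,\omega}\le2L\Lambda\|f\|_{r,\omega}.
$$

Finally, $Sf=\sum_\nu\chi_\nu S^{(\nu)}f$. By (4.1) and (4.2), property $\mathrm P(r,\omega)$ holds with $\Theta=2L\Lambda\sum_\nu\|\chi_\nu\|_{A(\omega)}<\infty$. The same $\Lambda,N,\eta$ and $\chi_\nu$ work for every truncation. ∎

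### 4.4. The adjoint state

**Corollary 4.6.** *Let $a$ have property $\mathrm P(r,\omega)$ with $r\ge r_d$. For $F=u(\cdot,z)$ or $F=q(\cdot,z)$ and every scalar $g\in L^2(\mathbb T)$,*

$$
\Big(\sum_k\omega(k)^r\|\widehat{gF}(k)\|_2^r\Big)^{1/r}\le C\,(\|z\|_2+\|u_0\|_2)\,\|\omega\hat g\|_{\ell^r},
$$

*where $C$ depends only on $\Omega$, $r$ and $\Theta$. For $g\equiv1$ the last factor equals one.*

*Proof.* By linearity, $gu=S(gz)$ and $gq=S(gu-gu_0)$. Property $\mathrm P(r,\omega)$ and the Poincaré inequality in (2.2) give

$$
\|\nabla(gu)\|_{r,\omega}\le\Theta\|z\|_r\|\omega\hat g\|_{\ell^r},\qquad
\|\nabla(gq)\|_{r,\omega}\le\Theta\,(L\Theta\|z\|_r+\|u_0\|_r)\,\|\omega\hat g\|_{\ell^r}.
$$

Now apply (2.3) to each Fourier coefficient, and use $\|\cdot\|_r\le C\|\cdot\|_2$ for $z$ and $u_0$. ∎

## 5. Discretization of the problem and error analysis

### 5.1. QMC integration error

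Draw a generating vector $\theta$ and a shift $\Delta$ independently and uniformly from $\mathbb T$. The nodes are

$$
t^{(i)}:=i\theta+\Delta\pmod 1,\qquad i=1,\dots,n. \tag{5.1}
$$

For affine coefficients this means $y_j^{(i)}=\varphi(i\theta_j+\Delta_j)$. We use the *equal weights* $w_i=1/n$. To reach orders of one or more we also use the *triangular weights* $w_i=(m-|i-m|)/m^2$, where $n=2m-1$.

**Theorem 5.1 (QMC quadrature error).** *Let $H$ be a separable Hilbert space and $F\in L^2(\mathbb T;H)$. Let $1<\lambda\le2$ for equal weights, or $1/2<\lambda\le2$ for triangular weights. With $e(\theta)^2:=\mathbb E_\Delta\|IF-Q_nF\|_H^2$, we have*

$$
\mathbb E\|IF-Q_nF\|_H^\lambda\le\mathbb E_\theta\,e(\theta)^\lambda\le\frac{C_\lambda}n\sum_{k\ne0}\|\hat F(k)\|_H^\lambda .
$$

*Proof.* The first inequality is Jensen's. For the second, put $D(\xi):=\sum_{l=1}^nw_le^{2\pi\mathrm il\xi}$. As a function of $\Delta$, $Q_nF$ has the Fourier coefficients $D(k\cdot\theta)\hat F(k)$, and $D(0)=1$. By Parseval's identity and the subadditivity of $s\mapsto s^{\lambda/2}$,

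$$
e(\theta)^\lambda=\Big(\sum_{k\ne0}|D(k\cdot\theta)|^2\|\hat F(k)\|_H^2\Big)^{\lambda/2}\le\sum_{k\ne0}|D(k\cdot\theta)|^\lambda\|\hat F(k)\|_H^\lambda .
$$

For every $k\ne0$, the variable $k\cdot\theta$ is uniform modulo one. It therefore suffices to bound $\int_0^1|D|^\lambda$.

For equal weights, $|D(\xi)|\le\min(1,(2n|\xi|)^{-1})$ on $[-\frac12,\frac12]$. Hence $\int_0^1|D|^\lambda\le\lambda/((\lambda-1)n)$.

For triangular weights, $|D|$ is the square of the corresponding function for $m$ equal weights. Hence $\int_0^1|D|^\lambda\le2\lambda/((2\lambda-1)m)$, and $m\ge n/2$. ∎

For equal weights $\int_0^1|D|^2=1/n$, so the mean square error over $\theta$ and $\Delta$ is exactly that of Monte Carlo. When the coefficients are $\ell^\lambda$-summable with $\lambda<2$, this mean square is dominated by rare bad generating vectors. Corollary 5.4 below removes their effect.

### 5.2. Combined error and convergence rates

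**Theorem 5.2 (Error in the optimal control).** *Assume one of the following.*

(a) *The coefficient is affine, and $\lambda\in(1,2)$ satisfies $\lambda\ge r_d$ and $\kappa m_\lambda<1$. In particular, one may always take $1/\lambda=1/2+c_\Omega a_{\min}/a_{\max}$.*

(b) *The coefficient is as in Theorem 4.3, and $\lambda$ is the exponent $r$ given there.*

(c) *The hypotheses of Theorem 4.5 hold with $\rho_j=1$, and $\lambda\in(1,2)$ satisfies $\lambda\ge r_d$.*

(d) *The hypotheses of Theorem 4.5 hold with $(1/\rho_j)_j\in\ell^\sigma$ for some $1<\sigma<\infty$. Moreover $1/\lambda=1/r+1/\sigma$, where $r\in(1,2)$ and $r\ge r_d$.*

*Use the nodes (5.1), with equal weights if $\lambda>1$ and triangular weights otherwise. Then*

$$
\big(\mathbb E\,\|z^*-z_n^*\|_{L^2(\Omega)}^\lambda\big)^{1/\lambda}\le\frac C\alpha\,\big(\|z^*\|_{L^2(\Omega)}+\|u_0\|_{L^2(\Omega)}\big)\,n^{-1/\lambda}. \tag{5.2}
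$$

*In case (a), $C$ depends only on $\Omega,\lambda,a_{\min}$ and $a_{\max}$. In case (b) it depends in addition on $r_0$ and $B_0$. In cases (c) and (d) it depends on the expansion, but is uniform over its truncations.*

*Proof.* By Theorems 3.1 and 5.1, it suffices to show for $q=q(\cdot,z^*)$ that

$$
\Big(\sum_k\|\hat q(k)\|_2^\lambda\Big)^{1/\lambda}\le C(\|z^*\|_2+\|u_0\|_2). \tag{5.3}
$$

In cases (a), (b) and (c), property $\mathrm P(\lambda,1)$ holds by Theorems 4.2, 4.3 and 4.5 respectively, the last with $\gamma=0$. Then (5.3) is Corollary 4.6 with $g\equiv1$.

In case (d) we have $\lambda>1/2$. Choose $\gamma\in(1/\sigma,1)$ in (4.4). Then

$$
\sum_k\omega(k)^{-\sigma}=\prod_j\Big(1+\rho_j^{-\sigma}\sum_{l\ne0}(1+|l|)^{-\gamma\sigma}\Big)<\infty .
$$

By Hölder's inequality, the left side of (5.3) is at most

$$
\Big(\sum_k\omega(k)^{-\sigma}\Big)^{1/\sigma}\Big(\sum_k\omega(k)^r\|\hat q(k)\|_2^r\Big)^{1/r}.
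$$

Theorem 4.5 and Corollary 4.6 bound the second factor. ∎

The four rows of the table in Section 1 follow from (a), (a), (c) and (d). For the second row, note that $m_\lambda<\infty$ by Theorem 2.1, so $\kappa m_\lambda<1$ once $\kappa$ is small.

As an example of (d), take a continuous multilevel expansion with $O(2^{d\ell})$ functions on level $\ell$. Suppose that their absolute values sum pointwise to $O(2^{-\beta\ell})$, where $0<\beta\le d$. Choosing $\rho_j=2^{\beta'\ell}$ with $\beta'<\beta$ gives every order below $1+\beta/d$ for $d\le2$, and every order below $5/6+\beta/3$ for $d=3$.

**Remark 5.3 (Lattice rules).** In cases (a) and (c), the bound (5.2) also holds for a randomly shifted rank-1 lattice rule with tent map. Let $n$ be prime, and let the entries of $n\theta$ be independent and uniform on $\{0,\dots,n-1\}$. Then $|D(k\cdot\theta)|\in\{0,1\}$, and it equals one with probability $1/n$ unless $k\in n\mathcal K$.

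Since $|\varphi'|=2$, the excluded frequencies contribute at most

$$
\sum_{k\in n\mathcal K\setminus\{0\}}\|\hat q(k)\|_2^2\le\frac1{\pi^2n^2}\sum_j\int_\Xi\|\partial_{y_j}q\|_2^2\,dy
$$

to $e(\theta)^2$. Differentiating the state and adjoint equations gives

$$
a_{\min}\|\nabla\partial_{y_j}u\|_2\le\|\psi_j\nabla u\|_2,\qquad a_{\min}\|\nabla\partial_{y_j}q\|_2\le\|\psi_j\nabla q\|_2+L\|\partial_{y_j}u\|_2 .
$$

By (1.4), $\sum_j\psi_j^2\le(a_{\max}-a_{\min})^2$. The contribution is therefore at most $Cn^{-2}(\|z^*\|_2+\|u_0\|_2)^2$, which is absorbed in (5.2).

To obtain a root-mean-square bound we use the selection rule of Nemirovski and Yudin [22]. Solve $2\ell+1$ independent copies of the discrete problem. For each of the resulting controls, find the smallest radius of a closed $L^2(\Omega)$-ball around it that contains at least $\ell+1$ of them. Let $\tilde z_n$ be a control for which this radius is minimal.

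**Corollary 5.4 (Root-mean-square error).** *In the setting of Theorem 5.2, let $\lambda(\ell+1)>2$. Then*

$$
\big(\mathbb E\,\|z^*-\tilde z_n\|_{L^2(\Omega)}^2\big)^{1/2}\le\frac{C'}\alpha\,\big(\|z^*\|_{L^2(\Omega)}+\|u_0\|_{L^2(\Omega)}\big)\,n^{-1/\lambda},
$$

*where $C'$ depends only on $C$, $\lambda$ and $\ell$. Three copies suffice if $\lambda>1$, and seven always suffice.*

*Proof.* Suppose that at least $\ell+1$ copies lie within distance $\varepsilon$ of $z^*$. Each of them has radius at most $2\varepsilon$. So at least $\ell+1$ copies lie within $2\varepsilon$ of $\tilde z_n$. The two groups intersect, and hence $\|z^*-\tilde z_n\|_2\le3\varepsilon$.

Let $E$ be the right side of (5.2). Markov's inequality and independence give

$$
\mathbb P(\|z^*-\tilde z_n\|_2>3\varepsilon)\le\min\big(1,\,2^{2\ell+1}(E/\varepsilon)^{\lambda(\ell+1)}\big).
$$

Integrating against $\varepsilon\,d\varepsilon$ proves the claim. ∎

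**Remark 5.5 (Inexact solves).** Suppose that $S_t$ is replaced by a self-adjoint operator $\tilde S_t$ with $\sup_t\|S_t-\tilde S_t\|_{L^2\to L^2}\le\varepsilon\le1$. This covers finite elements and dimension truncation. The discrete objective remains $\alpha$-strongly convex, and its gradient at $z^*$ changes by at most $C\varepsilon(\|z^*\|_2+\|u_0\|_2)$. The proof of Theorem 3.1 then shows that $n^{-1/\lambda}$ is replaced by $n^{-1/\lambda}+\varepsilon$ in both error bounds. Under the additional spatial smoothness assumed in [13], linear finite elements give $\varepsilon=O(h^2)$.

The factor $g$ in Corollary 4.6 also lets us treat the entropic risk measure of [14].

**Corollary 5.6 (Entropic risk).** *Let $\Phi(t,z):=\frac12\|u(t,z)-u_0\|_2^2$ and $\vartheta>0$. In $J$ and $J_n$, replace $I\Phi$ and $Q_n\Phi$ by $\vartheta^{-1}\log Ie^{\vartheta\Phi}$ and $\vartheta^{-1}\log Q_ne^{\vartheta\Phi}$. Then Theorem 5.2 and Corollary 5.4 remain valid, with constants that also depend on $\vartheta$, $\|z^*\|_2$ and $\|u_0\|_2$.*

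*Proof.* Fix $z=z^*$, and take $r$ and $\omega$ as in the proof of Theorem 5.2. Self-adjointness gives

$$
2\Phi=\langle z,q\rangle-\langle u_0,u\rangle+\|u_0\|_2^2 .
$$

By Corollary 4.6, there is a constant $B$ with $\|\omega\widehat{g\Phi}\|_{\ell^r}\le B\|\omega\hat g\|_{\ell^r}$ for all scalar $g\in L^2(\mathbb T)$. Summing the exponential series, $G:=e^{\vartheta\Phi}$ satisfies $\|\omega\hat G\|_{\ell^r}\le e^{\vartheta B}$. Corollary 4.6 with $g=G$ gives a corresponding bound for $Gq$. So both $G$ and $Gq$ have $\ell^\lambda$-summable Fourier coefficients, as in (5.3).

The new objectives are $\alpha$-strongly convex. Their gradients are $I(Gq)/IG+\alpha z$ and $Q_n(Gq)/Q_nG+\alpha z$. Since $G\ge1$, these differ in norm by at most

$$
\|(I-Q_n)(Gq)\|_2+\sup_t\|q\|_2\,|(I-Q_n)G| .
$$

The proof of Theorem 3.1, together with Theorem 5.1, now gives the result. ∎

### 5.3. Lower bounds

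We finally show that the limit of order one, the use of the $L^2$-norm and the use of randomization all belong to the problem itself.

Let $\Omega=(0,1)$, $u_0\equiv1$ and $q:=q(\cdot,0)$. Then $(I-Q_n)q$ is the error in the gradient at $z=0$. For $0<\kappa<1/2$, let $\mathcal A_\kappa$ be the class of coefficients (1.3) with $\bar a\equiv1$ and $\sum_j|\psi_j|\le2\kappa$. Since $m_r\le2$, Theorem 4.2, Corollary 4.6 and Theorem 5.1 give

$$
\sup_{a\in\mathcal A_\kappa}\mathbb E\|(I-Q_n)q\|_2\le C_\delta\, n^{-1+\delta}\qquad\text{for every }\delta>0.
$$

**Theorem 5.7 (Lower bounds for positive rules).** *Let $Q_n$ be a random rule with $n$ nodes in $\Xi$ and nonnegative weights summing to one, whose distribution does not depend on the coefficient. There is a constant $c>0$, depending only on $\kappa$, such that:*

(i) $\ \sup_{a\in\mathcal A_\kappa}\mathbb E\|(I-Q_n)q\|_{L^2}\ge c\,n^{-1}$;

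(ii) $\ \sup_{a\in\mathcal A_\kappa}\mathbb E\|(I-Q_n)q\|_{H_0^1}\ge c\,n^{-1/2}$;

(iii) *if $Q_n$ is deterministic, then* $\ \sup_{a\in\mathcal A_\kappa}\|(I-Q_n)q\|_{L^2}\ge c\,n^{-1/2}$.

*Proof.* We fix a realization of the rule and average over a finite family of coefficients that does not depend on the rule. By Fubini's theorem this suffices for (i) and (ii).

Let $s:=2048n$ and $g(v):=1/(1+\kappa v)$. Choose $\xi=(j,k,\epsilon,\epsilon')$ uniformly at random, where $j\ne k$ lie in $\{1,\dots,s\}$ and $\epsilon,\epsilon'\in\{\pm1\}$. Put

$$
e(\xi):=(Q_n-I)\big[g(\epsilon y_j+\epsilon'y_k)\big].
$$

Then $|e|\le2$. We claim that

$$
\mathbb E_\xi\,e^2\ge\frac{\kappa^4}{2048\,n}. \tag{5.4}
$$

Let $\mu:=s^{-1}\sum_{j\le s}Q_n[y_j^2]$, and suppose first that $\mu\le1/32$. For $|v|\le1$,

$$
1+\kappa^2v^2\le\tfrac12\big(g(v)+g(-v)\big)\le1+\tfrac43\kappa^2v^2 .
$$

Hence $\mathbb E_\xi e\le\frac83\kappa^2\mu-\frac16\kappa^2\le-\kappa^2/12$, which implies (5.4).

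Now suppose that $\mu>1/32$. Define

$$
K(v,v'):=\frac14\sum_{\epsilon,\epsilon'}\epsilon\epsilon'g(\epsilon v+\epsilon'v')=\int_0^\infty e^{-\tau}\sinh(\tau\kappa v)\sinh(\tau\kappa v')\,d\tau,
$$

and let $G$ be the $s\times s$ matrix with entries $G_{jk}:=Q_n[K(y_j,y_k)]$. For $j\ne k$, the exact integral of $K(y_j,y_k)$ vanishes. So $G_{jk}$ is the average of $\epsilon\epsilon'e(\xi)$ over the signs, and

$$
\mathbb E_\xi e^2\ge s^{-2}\sum_{j\ne k}G_{jk}^2 .
$$

Let $\phi(v):=\int_0^\infty e^{-\tau}\sinh(\tau\kappa v)\,d\tau=\kappa v/(1-\kappa^2v^2)$, and put $\Gamma_{jk}:=Q_n[\phi(y_j)\phi(y_k)]$. Jensen's inequality in $\tau$ and the positivity of the weights give $G\succeq\Gamma\succeq0$. The matrix $\Gamma$ has rank at most $n$ and trace at least $\kappa^2s/32$. The standard trace–rank inequality (see [1]) yields, for the Frobenius norm,

$$
\|G\|_F^2\ge\|\Gamma\|_F^2\ge\frac{(\operatorname{tr}\Gamma)^2}n\ge\frac{\kappa^4s^2}{1024\,n}.
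$$

The diagonal entries satisfy $0\le G_{jj}\le K(\frac12,\frac12)\le\kappa^2$. They contribute at most $\kappa^4s=\kappa^4s^2/(2048n)$ to $\|G\|_F^2$. This proves (5.4).

Next we construct the coefficients. Partition $(0,1)$ into sets $C_1,\dots,C_n$, each symmetric about $\frac12$, with $\int_{C_l}(\frac12-x)^2\,dx=1/(12n)$. Draw independent copies $\xi_1,\dots,\xi_n$ of $\xi$, and put

$$
a:=1+\kappa(\epsilon_ly_{j_l}+\epsilon_l'y_{k_l})\quad\text{on }C_l .
$$

Then $a\in\mathcal A_\kappa$. By symmetry $q'=-(\frac12-x)/a$, and integration by parts gives $\int_0^1q\,dx=-\int_0^1(\frac12-x)^2/a\,dx$. With $e_l:=e(\xi_l)$ we obtain

$$
\|(I-Q_n)q\|_{L^2}\ge\frac{|X|}{12n},\qquad\|(I-Q_n)q\|_{H_0^1}^2=\frac Y{12n},\qquad X:=\sum_le_l,\quad Y:=\sum_le_l^2 .
$$

By (5.4), both $\mathbb EX^2$ and $\mathbb EY$ are at least $\kappa^4/2048$. The $e_l$ are independent and bounded by $2$, so

$$
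\mathbb EX^4\le24(\mathbb EX^2)^2+128\,\mathbb EX^2,\qquad \mathbb EY^2\le(\mathbb EY)^2+4\,\mathbb EY .
$$

For any nonnegative random variable $W$, Hölder's inequality gives $\mathbb E\sqrt W\ge(\mathbb EW)^{3/2}/(\mathbb EW^2)^{1/2}$. Taking $W=X^2$ and $W=Y$ bounds $\mathbb E|X|$ and $\mathbb E\sqrt Y$ from below by constants depending only on $\kappa$. This proves (i) and (ii).

For (iii), use (5.4) to choose a single $\xi$ with $e(\xi)^2\ge\kappa^4/(2048n)$, and take all $\xi_l$ equal to it. ∎

## 6. Conclusion and future work

Uniform ellipticity is by itself sufficient for a convexity-preserving QMC discretization of (1.1) to converge faster than Monte Carlo, with an order and a constant that do not depend on the expansion of the coefficient. The method needs no coordinate weights and no ordering of the variables. It benefits automatically from uniform convergence and from algebraic decay when these are present. On an interval with $\kappa<1/2$, its quadrature order is optimal among positive rules chosen independently of the coefficient.

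Several questions remain open. For high contrast without decay, the gain in (4.3) is small, and we do not know the best possible order. Our bounds are absolute rather than relative to the variance. When many small cells already make the variance small, an advantage over Monte Carlo may therefore appear only for large $n$. Rules adapted to the geometry of the cells might avoid this. Lognormal coefficients lie outside the present argument because they are not uniformly elliptic, and the conditional value-at-risk lies outside it because it is not smooth. The results here are theoretical, and a numerical study of the preasymptotic range would be useful.
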